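\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slo}{\mathrm{sl}}

\title{Non-Existence of Equilibrium in Incomplete Brownian Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper answers in the negative the general existence question for incomplete-market equilibria in continuous time. We consider the benchmark model with two Brownian motions, one traded and one not, and two agents with common beliefs who maximize expected utility of terminal wealth. Their utility functions are smooth, and their absolute risk aversions have positive limits at $\pm\infty$. We prove that unless both utility functions are exponential, there are bounded endowments for which no Radner equilibrium exists. So within this class, a general existence theorem is possible only in the absence of wealth effects. The asset span is fixed and consumption is unconstrained, so the known obstructions to existence are absent.
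\end{abstract}

\section{Introduction}

Let $(\cF_t)_{0\le t\le T}$ be the augmented filtration of two independent Brownian motions $B$ and $W$. Consider a market with zero interest rate and one risky asset in zero net supply, with price dynamics
$$dS_t=\lambda_t\,dt+dB_t .$$
Agents receive random endowments at time $T$ and trade to maximize expected utility. The market is incomplete because $W$ cannot be hedged. This paper asks whether there is always a market price of risk $\lambda$ that clears the market. Existence is known in three neighboring situations:
\begin{itemize}
\item On a finite event tree, economies with short-lived financial assets have equilibria for general convex preferences; see Geanakoplos and Polemarchakis (1986) and Duffie (1987).
\item In discrete time on a general probability space, Cheridito et al.\ (2016) obtained equilibria for translation invariant preferences. Their backward induction is one of the applications motivating the conditional analysis of Cheridito, Kupper and Vogelpoth (2015).
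\item In the model above, Kardaras et al.\ (2015) proved existence for translation invariant preferences and small endowments, and Xing and \v{Z}itkovi\'c (2018) for exponential utilities and Markovian endowments of any size. Related models with exponential utilities were solved by \v{Z}itkovi\'c (2012), Choi and Larsen (2015), Weston and \v{Z}itkovi\'c (2020) and Escauriaza et al.\ (2022).
\end{itemize}
The last two groups of results exclude wealth effects: an agent's attitude to risk does not depend on her wealth. The general continuous-time problem was highlighted by Anderson and Raimondo (2008), and Xing and \v{Z}itkovi\'c (2018) call the incomplete-market equilibrium problem ``arguably the most important open problem in stochastic financial economics''. In view of the finite case, one might expect the exclusion of wealth effects to be only a technical convenience.

We show that it is necessary. Under a regularity assumption, \emph{every} pair of utility functions that are not both exponential admits bounded endowments for which there is no equilibrium (Theorem \ref{main}). This applies, for instance, to two agents with utility $-e^{-x}-e^{-2x}$, and to arbitrarily small perturbations of exponential utility. Earlier non-existence examples rely on a drop in the rank of an endogenous return matrix (Hart, 1975) or on non-negativity constraints with a continuum of states (Mas-Colell and Zame, 1996). Neither is present here. Our endowments are path-dependent and may be large. We make no claim about generic endowments, utilities on a half-line, or two exponential agents.

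With wealth effects, backward induction acts on curves, which give the agents' marginal utilities as functions of the wealth distribution. We construct endowments for which these curves are smooth after time $T/2$ but develop a jump as $t\downarrow T/2$. Small unhedgeable shocks keep every equilibrium out of the jump, whereas market clearing before $T/2$ requires a value inside it. That a gap in the set of continuation equilibria can destroy existence is known from dynamic games (Harris et al., 1995). We also borrow the use of decoupling fields from Ma et al.\ (1994), of dates accumulating from the right from Tsirelson (1975), and of a rapidly convergent iteration with smoothing from Moser (1961).

Section \ref{sec:eq} states the theorem and derives first order conditions. Section \ref{sec:curves} sets up the backward induction. In Section \ref{sec:mix} we compute how two of its steps deform a curve. In Section \ref{sec:wealth} we show that any wealth effect makes all compactly supported deformations possible, which yields curves with an approximate jump. Section \ref{sec:sharp} sharpens the jump while keeping the endowments bounded, and Section \ref{sec:proof} completes the proof.

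\medskip\noindent
{\bf Notation.} Superscripts $i=1,2$ denote components. $C_b^k$ is the space of functions that are bounded together with their derivatives up to order $k$, and $C^\infty_c$ the space of smooth functions on $\R$ with compact support. Convolution is denoted by $*$ and the normal law with mean $b$ and variance $v$ by $\mathcal N(b,v)$. We write $\E_t=\E[\,\cdot\,|\cF_t]$. When a length $\sigma>0$ has been specified, we set
$$\partial=\sigma\frac{d}{dx}\qquad\mbox{and}\qquad\|f\|_j=\max_{0\le k\le j}\sup_x|\partial^kf(x)|.$$

\section{Equilibria and marginal utilities}\label{sec:eq}

Throughout, $U_1,U_2:\R\to\R$ are smooth functions with $U_i'>0$ whose absolute risk aversions $A_i=-U_i''/U_i'$ satisfy
\begin{equation}\label{U}
A_i\in C_b^\infty,\qquad \inf A_i>0,\qquad A_i \mbox{ has limits at }\pm\infty .
\end{equation}
Examples are all mixtures $-\int e^{-ax}\kappa(da)$, where $\kappa$ is a probability measure with compact support in $(0,\infty)$. It follows from \eqref{U} that $A_i'$ vanishes at $\pm\infty$ and $U_i$ is bounded above. We normalize $U_i(\infty)=0$. Then $-U_i/U_i'$ is bounded above and away from zero.

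Let $\lambda$ and $\pi$ be predictable with $\int_0^T(\lambda_t^2+\pi_t^2)dt<\infty$ a.s., and set $X^\pi=\int_0^\cdot\pi\,dS$. As usual for utilities on the real line (see Schachermayer, 2003), $\pi$ is called admissible if $X^\pi$ is a supermartingale under every equivalent local martingale measure for $S$ with finite relative entropy.

\begin{definition}
An equilibrium for bounded $\cF_T$-measurable endowments $E=(E^1,E^2)$ consists of such a $\lambda$ and admissible strategies $\pi^1,\pi^2$ with $\pi^1+\pi^2=0$, where $\pi^i$ maximizes $\E[U_i(E^i+X^\pi_T)]$ over all admissible $\pi$.
\end{definition}

\begin{theorem}\label{main} {\bf (Non-existence of equilibrium)}\\
Let $T>0$, and let $U_1,U_2$ satisfy \eqref{U}. If $A_1$ and $A_2$ are not both constant, there exist bounded endowments for which there is no equilibrium.
\end{theorem}

The proof uses only the following consequence of the definition. So the theorem holds for every notion of admissibility that implies it. For $e\in\R^2$ define
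$$M_e(x)=\big(U_1'(e^1+x),\,U_2'(e^2-x)\big).$$

\begin{lemma}\label{foc}
Given an equilibrium, set $\pi=\pi^1$ and $X=X^\pi$. Then $Z_t=\E_t[M_E(X_T)]$ is well defined, $XZ^1$ and $XZ^2$ are martingales, and $dZ^i=Z^i(-\lambda\,dB+\nu^idW)$ for predictable processes $\nu^i$.
\end{lemma}

\begin{proof}
The optimal expected utilities are finite, so $Z_T$ is integrable. Let $Q^i$ have density $Z^i_T/Z^i_0$. Adding a strategy $\phi$ with bounded $X^\phi$ preserves admissibility. By optimality and dominated convergence, $\E[Z_T^iX^\phi_T]=0$. Hence $S$ is a local $Q^i$-martingale, and the dynamics of $Z^i$ follow from martingale representation and Girsanov's theorem.

As $h\downarrow0$, the quotients $h^{-1}[U_1(E^1+(1-h)X_T)-U_1(E^1+X_T)]$ increase to $-X_TZ_T^1$. They have non-positive expectation, and the one with $h=1$ is integrable. So $X_TZ^1_T$ is integrable, and likewise $X_TZ_T^2$. Since $|\log Z_T^i|\le C(1+|X_T|)$, both $Q^i$ have finite entropy. Therefore $X$ and $-X$ are $Q^i$-supermartingales.
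\end{proof}

\section{Curves and backward induction}\label{sec:curves}

\begin{definition}
A family of functions $F_s:\R\to(0,\infty)^2$, with $s$ ranging over a product of intervals, is a smooth family of curves if $(s,x)\mapsto\log(F^i_s(x)/M_0^i(x))$ is in $C_b^\infty$ and
$$a^1=-(\log F_s^1)',\qquad a^2=(\log F_s^2)'$$
are bounded below by a positive constant. A member of such a family is called a curve.
\end{definition}

For a curve $F$, the function $\ell_F=\frac12\log(F^2/F^1)$ is an increasing diffeomorphism of $\R$. Denote its inverse by $g_F$, and define $z_F$ by
\begin{equation}\label{hodo}
F(g_F(\ell))=z_F(\ell)\,(e^{-\ell},e^{\ell}).
\end{equation}
We also need the normal field
$$n_F=\frac{1}{a^1+a^2}\Big(\frac{a^2}{F^1},\frac{a^1}{F^2}\Big),\qquad\mbox{which satisfies}\quad n_F\cdot F'=0,\quad n_F\cdot F=1.$$

There are two ways to average curves. An uninsurable risk leaves wealth unchanged, while an insurable risk leaves the ratio of marginal utilities unchanged.

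\begin{definition}
Let $(F_s)_{s\in\R}$ be a smooth family and $\mu$ a law on $\R$. The $W$-average of the family is $\int F_s\,\mu(ds)$. Its $B$-average is given through \eqref{hodo} by
$$z=\int z_{F_s}\,\mu(ds),\qquad g=\frac1z\int z_{F_s}g_{F_s}\,\mu(ds),$$
provided that $\inf g'>0$. We call the family $B$-regular if $g'$ has a positive lower bound that is uniform over $\mu=\mathcal N(b,v)$, $(b,v)\in\R\times[0,1]$.
\end{definition}

The $W$-averages under $\mathcal N(b,v)$ form a smooth family in $(b,v)\in\R\times[0,1]$, and so do the $B$-averages of a $B$-regular family. Smoothness follows by differentiating under the integral and from the inverse function theorem. The lower bounds hold because $a^i$ in the first case, and $(a^i\circ g)g'=1\mp(\log z)'$ in the second, is a weighted mean of the corresponding quantities for the $F_s$.

\begin{definition}
A plan of length $n\ge0$ is a bounded Borel function $E:\R^n\to\R^2$ for which the following recursion can be carried out. Set $K_n(s_1,\dots,s_n)=M_{E(s_1,\dots,s_n)}$. For $j=n,\dots,1$ and all $s_1,\dots,s_{j-1}$, the family $s\mapsto K_j(s_1,\dots,s_{j-1},s)$ must be smooth, and $B$-regular if $j$ is odd. Let $K_{j-1}(s_1,\dots,s_{j-1})$ be its $B$-average ($j$ odd) or $W$-average ($j$ even) under $\mathcal N(0,1)$. We call $K_0$ the curve of the plan and say that it is attainable.
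\end{definition}

Appending dummy variables to a plan does not change its curve. Adding $(-c,c)$ to a plan replaces its curve $F$ by $F(\cdot-c)$.

\begin{lemma}\label{step}
Let $(X,Z)$ come from an equilibrium. Let $N$ be the increment of $B$ or of $W$ over $[t_0,t_1]$, normalized to have variance one. Let $(F_s)_{s\in\R}$ be a smooth family that depends $\cF_{t_0}$-measurably on $\omega$ and is $B$-regular in the case of $B$. Denote by $\hat F$ its corresponding average under $\mathcal N(0,1)$. If $Z_{t_1}=F_N(X_{t_1})$ on an event $\Gamma\in\cF_{t_0}$, then $Z_{t_0}=\hat F(X_{t_0})$ on $\Gamma$. In the case of $W$, $X$ is moreover constant on $[t_0,t_1]$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $Y_t$ be the increment of the relevant Brownian motion over $[t_0,t]$, and let $F(t,y,\cdot)$ be the average under the conditional law of $N$ given $Y_t=y$. Set $f^i=\log F^i$. A subscript $B$ or $W$ means the $y$-derivative if this is the relevant Brownian motion, and zero otherwise. There are bounded functions $\bar\pi,\bar\lambda$ of $(t,y,x)$ such that
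\begin{equation}\label{pde}
F_B+\bar\pi F_x+\bar\lambda F=0,\qquad
F_t+\tfrac12F_{yy}+\bar\pi F_{xB}+\tfrac12\bar\pi^2F_{xx}+\bar\pi\bar\lambda F_x=0 .
\end{equation}
For $W$ take $\bar\pi=\bar\lambda=0$. For $B$ take $\bar\pi=g_y$ and $\bar\lambda=-z_y/z$, differentiate \eqref{hodo}, and use that $z$ and $zg$ solve the backward heat equation. By splitting $\Gamma$ into countably many events in $\cF_{t_0}$, we can assume that $\bar\pi,\bar\lambda$ and the first two derivatives of $f^i$ are bounded by a constant $C$, and that $-f^1_x,f^2_x\ge1/C$. We work on $\Gamma$ and set
$$D^i_t=f^i(t,Y_t,X_t)-\log Z^i_t .$$
It is enough to find a constant $\delta>0$ such that $D_{t'}=0$ implies $D=0$ on $[(t'-\delta)\vee t_0,t']$.

We first show that $D$ is small on this interval. Fix $t$ in it and put
$$\xi=X_{t'}-X_t,\qquad P^i=Z^i_{t'}/F^i(t,Y_t,X_t),\qquad\Sigma=|P^1-1|+|P^2-1| .$$
Then $\log P^1=-\alpha_1\xi+\rho_1$ and $\log P^2=\alpha_2\xi+\rho_2$, where $1/C\le\alpha_i\le C$ and $|\rho_i|\le\rho:=C(\delta+|Y_{t'}-Y_t|)$. So $(P^2-P^1)\xi=\Sigma|\xi|$ if $|\xi|\ge C\rho$. Lemma \ref{foc} gives $\E_t[(P^2-P^1)\xi]=0$, and hence
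$$\E_t[\Sigma|\xi|]\le2\E_t[\Sigma|\xi|1_{\{|\xi|<C\rho\}}]\le4C\,\E\big[\rho(e^{(C^2+1)\rho}-1)\big]=O(\delta).$$
Distinguishing $|\xi|\le\sqrt\delta$ from $|\xi|>\sqrt\delta$ yields $\E_t\Sigma=O(\sqrt\delta)$. Since $e^{-D^i_t}=\E_tP^i$ and $D$ is continuous, $|D|=O(\sqrt\delta)$ on the whole interval, with a deterministic bound.

By It\^o's formula, the coefficients of $dB$ and $dW$ in $dD^i$ are
$$(\pi-\bar\pi)f^i_x+\lambda-\bar\lambda\qquad\mbox{and}\qquad f^i_W-\nu^i .$$
Let $\zeta$ be the vector of these four coefficients. Since $f_x^2-f_x^1\ge2/C$, the differences $\pi-\bar\pi$, $\lambda-\bar\lambda$ and $\nu^i-f_W^i$ are $O(|\zeta|)$. The drift of $D^i$ is
$$f^i_t+\tfrac12f^i_{yy}+\pi f^i_{xB}+\tfrac12\pi^2f^i_{xx}+\pi\lambda f^i_x+\tfrac12\lambda^2+\tfrac12(\nu^i)^2 .$$
By \eqref{pde} it vanishes at $(\pi,\lambda,\nu^i)=(\bar\pi,\bar\lambda,f_W^i)$. So the drift of $D$ is bounded by $C'(|\zeta|+|\zeta|^2)$. Choose $\delta$ so small that $|D|\le1/(4C')$. Then the drift of $|D|^2$ is at least $\frac12|\zeta|^2-2C'|D||\zeta|\ge-2C'^2|D|^2$. Thus $e^{2C'^2t}|D_t|^2$ is a bounded submartingale that vanishes at $t'$, and $D=0$. Finally, $D=0$ implies $\zeta=0$ and so $\pi=\bar\pi$, which is zero in the case of $W$.
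\end{proof}

To \emph{run} a plan of length $n\ge1$ on $[t,T]$, we split $[t,T]$ into $n$ consecutive intervals and substitute for $s_j$ the normalized increment over the $j$-th interval of $B$ ($j$ odd) or $W$ ($j$ even). Repeated use of Lemma \ref{step} gives the following.

\begin{corollary}\label{run}
Let $\Gamma\in\cF_t$, and let $c$ be $\cF_t$-measurable. Assume that on $\Gamma$ the endowments are obtained by running a plan with curve $F$ on $[t,T]$ and adding $(-c,c)$. Then on $\Gamma$, every equilibrium satisfies $Z_t=F(X_t-c)$, and $X$ is constant on each interval with even index.
\end{corollary}

\section{Mixtures and deformations}\label{sec:mix}

A path of plans is a family of plans of equal length, indexed by $\tau\in[0,1]$ and jointly Borel, whose curves form a smooth family. A plan is bounded by $R$ if both of its components are.

\begin{lemma}\label{connect}
Two plans of equal length that are bounded by $R$ are joined by a path of plans bounded by $R$.
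\end{lemma}

\begin{proof}
The plans $E(\tau s_1,s_2,\dots)$ join $E$ to $E(0,s_2,\dots)$. They form a path because their curves are the averages of $K_1$ under $\mathcal N(0,\tau^2)$. Doing the same with $s_2,\dots,s_n$ leads to a constant plan, and constant plans are joined by segments. Paths can be concatenated after reparametrizing them by functions whose derivatives all vanish at the endpoints.
\end{proof}

In the next result a $W$-step mixes given curves, and a preceding $B$-step correlates the mixing weights with a transfer between the agents. To leading order, this moves each point of the mixed curve along the wealth axis.

\begin{proposition}\label{round}
For every $K\ge1$ there is a constant $C$ with the following property. Let $G_1,\dots,G_J$ be the curves of plans $E_1,\dots,E_J$ of length $n$ bounded by $R$. Let $m_j,k_j\in C^\infty_c$ be supported in $[-r,r]$ with $|k_j|\le m_j$, $\sum_j\int m_j=1$ and $\sum_j\int k_j=0$. Set
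$$F=\sum_jG_j*m_j,\qquad P=\sum_jG_j*k_j .$$
Let $\sigma,\eta,\varepsilon>0$, and assume that for $i=1,2$,
\begin{equation}\label{hyp}
|\partial F^i|\le KF^i,\qquad|\partial^2F^i|+|\partial^3F^i|\le K|\partial F^i|,\qquad|\partial^lP^i|\le\varepsilon|\partial F^i|\quad(0\le l\le3).
\end{equation}
Put $u=\eta\,n_F\cdot P$ and $\tilde\varepsilon=C(\varepsilon+\eta\varepsilon^2/\sigma)$, and assume $\tilde\varepsilon<\min\{1,\inf(1+u')\}$. Then there are a plan $E$ of length $n+2$ bounded by $R+r+3\eta$, with curve $G$, and an increasing diffeomorphism $\Phi$ of $\R$ such that
\begin{equation}\label{concl}
\|\Phi-\id-u\|_1\le\sigma\tilde\varepsilon,\qquad
\Big|\log\frac{G^i\circ\Phi}{F^i}\Big|+\Big|\log\frac{(G^i\circ\Phi)'}{(F^i)'}\Big|\le\tilde\varepsilon .
\end{equation}
If $k_1=0$, there are in addition a Borel set $\mathcal G\subseteq\R^2$, a Borel function $c$ on $\mathcal G$ with $|c|\le r+3\eta$, and a number $\iota\in(0,\varepsilon)$ such that
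\begin{itemize}
\item[\rm(i)] $E(s_1,s_2,\cdot)=E_1+(-c,c)$ for $(s_1,s_2)\in\mathcal G$;
\item[\rm(ii)] for every $s_1$, the image under $c(s_1,\cdot)$ of $\mathcal N(0,1)$, restricted to $\{s_2:(s_1,s_2)\in\mathcal G\}$, has as its density a translate of $(1-\iota)m_1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{connect} there is a path of plans $E_{(\tau)}$ bounded by $R+r$ that, on disjoint intervals $I_j\subset(0,1)$, equals $E_j+(-c_j(\tau),c_j(\tau))$. Here $c_j$ increases smoothly from $-r$ to $r$ and has vanishing derivatives at the endpoints. Let $\bar H$ be the integral of the curves of $E_{(\tau)}$ over $\tau\in[0,1]$. For small $\iota>0$ and $|\beta|\le1$,
$$\iota+(1-\iota)\sum_j1_{I_j}(\tau)\,(m_j+\beta k_j)(c_j(\tau))\,c_j'(\tau)$$
is a smooth positive probability density on $[0,1]$. Let $\tau_\beta:\R\to[0,1]$ be its quantile function composed with the standard normal distribution function. Then $\tau_\beta\in C_b^\infty$. Set $v_0=(1-e^{-2})/2>1/3$ and
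$$E(s_1,s_2,\cdot)=E_{(\tau_\beta(s_2))}+\frac{\eta\beta}{v_0}(-1,1),\qquad\beta=\sin s_1 .$$
Statements (i) and (ii) hold with $\mathcal G=\{\tau_\beta(s_2)\in I_1\}$. The $W$-average over $s_2$ is the translate by $\eta\beta/v_0$ of $(1-\iota)(F+\beta P)+\iota\bar H$. As $\iota\to0$, the logarithms of the components of $(1-\iota)F+\iota\bar H$ converge to those of $F$, uniformly with all derivatives. So the term $\iota\bar H$ can be absorbed by choosing $\iota$ small and enlarging $C$. It remains to compute the $B$-averages of the curves $F_\beta(\cdot-\eta\beta/v_0)$, where $F_\beta=F+\beta P$.

By scaling we can assume $\sigma=1$. If $C$ is large, $\varepsilon$ is small compared to $1/K$. The constants in the following estimates depend only on $K$. Define $y(\beta,x)\in\R$ and $\rho(\beta,x)>0$ by
$$F_\beta(y)=\rho F(x).$$
Let $a^i$ refer to $F_\beta$, and set $p^i=P^i/F^i_\beta$. Taking logarithms and differentiating in $\beta$ gives
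$$y_\beta=V(\beta,y):=\frac{p^1-p^2}{a^1+a^2},\qquad(\log\rho)_\beta=D(\beta,y):=\frac{a^2p^1+a^1p^2}{a^1+a^2},$$
with $D(0,\cdot)=n_F\cdot P$. By \eqref{hyp}, $a^i$ and the first two $y$-derivatives of $\log a^i$ are $O(1)$, while $(\log a^i)_\beta$ and $(\log a^i)_{\beta y}$ are $O(\varepsilon)$. Also, $p^i$ and its first two $y$-derivatives are $O(\varepsilon a^i)$, and $p^i_\beta=-(p^i)^2$. Therefore
$$V,\ V_y,\ D,\ D_y,\ D_{yy}=O(\varepsilon),\qquad D_\beta,\ D_{\beta y}=O(\varepsilon^2).$$
Integration in $\beta$ gives $y=x+O(\varepsilon)$ and $\rho=1+\beta\,n_F\cdot P+O(\varepsilon^2)$, with errors measured in $C_b^1$ as functions of $x$. Now let $\beta$ have a law $\mu$ with mean $\bar\beta$ and variance $v$. The function $g$ of the $B$-average satisfies
\begin{equation}\label{gform}
g(\ell_F(x))=\frac{\int\rho\,(y+\eta\beta/v_0)\,d\mu}{\int\rho\,d\mu}
=x+\frac{\eta\bar\beta}{v_0}+\frac v{v_0}u(x)+O(\varepsilon+\eta\varepsilon^2),
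\end{equation}
again in $C^1_b$. If $s_1$ has law $\mathcal N(b,t)$ with $t\le1$, then
$$v=\tfrac12(1-e^{-t})(1+e^{-t}\cos2b)\le v_0 .$$
So \eqref{gform} and the assumption on $\tilde\varepsilon$ give $B$-regularity, and $E$ is a plan. For $\mathcal N(0,1)$ one has $\bar\beta=0$ and $v=v_0$. Set $\Phi=g\circ\ell_F$ for this law. The first estimate in \eqref{concl} is \eqref{gform}. The second follows from $G(\Phi(x))=\int F_\beta(y(\beta,x))\,d\mu$ and \eqref{hyp}.
\end{proof}

Let $\mathcal V_e$ be the closure in $C^1_b$ of the vector space of all functions $n_{M_e}\cdot\sum_jG_j*k_j$, where the sum is finite, the $G_j$ are attainable, $k_j\in C_c^\infty$ and $\sum_j\int k_j=0$. We call a curve $F$ \emph{approximable} if there are attainable curves $G$ for which $\log(G^i/F^i)$, $i=1,2$, are arbitrarily small in $C^1_b$.

\begin{corollary}\label{deform}
If $u\in\mathcal V_e\cap C_b^\infty$ and $\inf u'>-1$, then $M_e\circ(\id+u)^{-1}$ is approximable.
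\end{corollary}

\begin{proof}
It is enough to treat $u=n_{M_e}\cdot\sum_jG_j*k_j$. Choose $m_j\in C_c^\infty$ with $m_j\ge|k_j|$. For small $h>0$, apply Proposition \ref{round} with $\sigma=1$, $\eta=1/h$ and the kernels $hm_j$, $hk_j$. Give the remaining mass to $M_e$, through a mollifier of width $h$. As $h\to0$, $\log(F^i/M_e^i)\to0$ in $C_b^\infty$, and \eqref{hyp} holds with a fixed $K$ and $\varepsilon=O(h)$. So $\tilde\varepsilon\to0$, and the claim follows from \eqref{concl}.
\end{proof}

\section{Wealth effects and approximate jumps}\label{sec:wealth}

By symmetry, we assume from now on that $A_1$ is not constant. This is used only in the next result.

\begin{proposition}\label{span}
$C_c^\infty\subseteq\mathcal V_0$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the closed subspace of $C_b^1$ of functions $u$ that have limits at $\pm\infty$ and satisfy $u'(\pm\infty)=0$. A continuous linear functional on $\mathcal X$ has the form
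$$\Theta(u)=\int u\,d\nu_0+\int u'\,d\nu_1+c_+u(\infty)+c_-u(-\infty)$$
with finite signed measures $\nu_0,\nu_1$ on $\R$. Assume that $\Theta$ vanishes on $\mathcal V_0\cap\mathcal X$. Write $n=n_{M_0}$, fix $\psi\in C_c^\infty$ and set $\varphi(s)=\Theta(n^1\psi(\cdot-s))$. Since $n^1$ is smooth and positive, the Hahn--Banach theorem reduces the claim to $\varphi=0$. Every derivative of $\varphi$ is bounded by a multiple of $(|\nu_0|+|\nu_1|)([s-C,s+C])/U_1'(s)$. This bound justifies the uses of dominated convergence below.

Put $q_h=U_1'(\cdot+h)/U_1'-1$, and let $q$ be a linear combination of the $q_h$. For $b\in\R$ set
$$\theta_b(x)=\frac{A_2(b-x)}{A_1(x)+A_2(b-x)} .$$
Since $\theta_bq_h=n_{M_{(0,b)}}\cdot(M_{(h,b)}-M_{(0,b)})$, mollification shows that $\theta_bq\in\mathcal V_{(0,b)}$. By Corollary \ref{deform}, the curve
$$G=M_{(0,b)}\circ(\id+\kappa\theta_bq)^{-1}$$
is approximable for all $b$ and all $\kappa$ in a neighborhood of $0$ that does not depend on $b$. So for every $s\in\R$ the function
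$$n(x)\cdot\big(G*\psi'(\cdot-s)\big)(x)=n(x)\cdot\int\psi\big(x-y-s-\kappa\theta_b(y)q(y)\big)\,M_{(0,b)}'(y)\,dy$$
belongs to $\mathcal V_0$. By \eqref{U} it also belongs to $\mathcal X$. We apply $\Theta$ to it and let $b\to\infty$. The second component's contribution tends to zero in $C_b^1$, because $U_2'(b-x)/U_2'(-x)\to0$ uniformly. The functions $\theta_b$, extended to $[-\infty,\infty]$ by continuity, converge pointwise to a positive function $\theta$ that is continuous on $\R$. With $a_\pm=A_1(\pm\infty)$, we obtain
\begin{equation}\label{ann}
\int\varphi\big(y+s+\kappa\theta(y)q(y)\big)U_1''(y)\,dy+\sum_\pm d_\pm\exp\Big(a_\pm\big(s+\kappa(\theta q)(\pm\infty)\big)\Big)=0 ,
\end{equation}
where the constants $d_\pm$ do not depend on $s$, $\kappa$ or $q$.

Define signed measures on $[-\infty,\infty]$ by
$$\mu_s(dy)=\varphi(y+s)U_1''(y)\,dy+\sum_\pm d_\pm e^{a_\pm s}\delta_{\pm\infty}(dy).$$
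Differentiating \eqref{ann} $l$ times at $\kappa=0$ gives $\frac{d^l}{ds^l}\int(\theta q)^ld\mu_s=0$. So $\int(\theta q)^ld\mu_s$ is a polynomial in $s$. The total variation of $\mu_s$ tends to zero as $s\to-\infty$, since $\inf A_1>0$. Hence the polynomial vanishes. By polarization, $\mu_0$ annihilates all polynomials in the bounded functions $\theta q_h$. Thus its image under the map $J:y\mapsto(\theta(y)q_h(y))_{h\in\mathbb Q}$ is zero.

Suppose that $J(y)=J(y')$, where $y\in\R$ and $y'\ne y$. Letting $h\to\infty$ gives $\theta(y)=\theta(y')$, and so $q_h(y)=q_h(y')$ for all $h$. If $y'=\pm\infty$, this makes $A_1$ constant. Otherwise it makes $A_1$ periodic, and hence constant by \eqref{U}. Both are excluded. So every compact $I\subset\R$ is the preimage of the compact set $J(I)$. It follows that $\mu_0(I)=0$, and therefore $\varphi=0$.
\end{proof}

We now fix two discontinuous curves that jump in different directions. For $v\in(-\infty,0)\times(0,\infty)$ set $\slo(v)=\log(-v^2/v^1)$. Since $\slo(M_0'(x))\to\pm\infty$ as $x\to\pm\infty$, there are $x_1,x_2\in\R$ and $r_0>0$ with
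$$|\slo(M_0'(x))-5p|\le1/2\qquad\mbox{for }|x-x_p|\le2r_0,\quad p=1,2 .$$
Let $\Phi_0$ be the continuous function that is zero on $[-r_0,r_0]$, the identity outside $[-2r_0,2r_0]$, and affine in between. Define
$$\bar F_p(x)=M_0(x_p+\Phi_0^{-1}(x)),\qquad x\ne0 .$$
The functions $\log\bar F_p^i$ are monotone, Lipschitz on each half-line, and at bounded distance from $\log M_0^i$. Choose $\gamma_0\in(0,1]$ such that all four of them jump at $0$ by at least $4\gamma_0$ in absolute value.

\begin{definition}
Let $0<w<1$, $\gamma>0$ and $\Lambda=\log(1/w)$. A curve $G$ is $(w,\gamma)$-sharp of type $p$ if, for $i=1,2$,
\begin{itemize}
\item[\rm(a)] $|\log G^i(x)-\log\bar F_p^i(x)|\le\gamma$ for $|x|\ge w$;
\item[\rm(b)] $|\slo(G'(x))-5p|\le1+\gamma$ for $|x|\le w^{5/8}$;
\item[\rm(c)] $|(\log G^i)'|\ge w$ on $\R$;
\item[\rm(d)] $\log G^i$ varies by at most $\Lambda^{-1/2}$ on every interval of length $w^{2/3}$ that does not meet $(-w,w)$.
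\end{itemize}
\end{definition}

\begin{corollary}\label{start}
For every sufficiently small $w$ there are attainable $(w,\gamma_0/2)$-sharp curves of both types.
\end{corollary}

\begin{proof}
Let $\Phi_h=(1-h)\Phi_0*\rho_h+h\,\id$, where $\rho_h$ is an even mollifier of width $h$. Then $\Phi_h-\id\in C_c^\infty$ and $h\le\Phi_h'\le2$. By Proposition \ref{span} and Corollary \ref{deform}, the curve $M_0(x_p+\Phi_h^{-1}(\cdot))$ is approximable. For small $w$ and $h$ it satisfies (b) and (c) with room to spare. As $h\to0$, the logarithms of its components converge to $\log\bar F_p^i$ uniformly on $\{|x|\ge w\}$. This gives (a) and (d), also for all sufficiently close attainable curves.
\end{proof}

\section{Sharpening the jump}\label{sec:sharp}

Corollary \ref{start} gives no bound on the plans as $w\to0$. We use it once and then proceed by iteration. The derivative of a sharp curve is close to a point mass, so convolution with it can be inverted accurately. In this way a sharp curve of one type serves to compress a sharp curve of the other type, using only small transfers.

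\begin{proposition}\label{iter}
The following holds for all sufficiently small $w$ and all $\gamma\le\gamma_0$, with $\delta=\Lambda^{-1/2}$. Let $E_1,E_2$ be plans of length $n$ bounded by $R$ whose curves are $(w,\gamma)$-sharp of types $1$ and $2$. Then for each $p$ there is a plan $\tilde E_p$ of length $n+2$ bounded by $R+\delta$ whose curve is $(w^{6/5},\gamma+\delta)$-sharp of type $p$. Moreover, there are a Borel set $\mathcal G\subseteq\R^2$ and a Borel function $c:\mathcal G\to[-\delta,\delta]$ such that $\tilde E_p(s_1,s_2,\cdot)=E_p+(-c,c)$ on $\mathcal G$, and for standard normal $N$ and all $s_1,x\in\R$,
\begin{equation}\label{prob}
\PP[(s_1,N)\notin\mathcal G]\le\delta,\qquad\PP\big[(s_1,N)\in\mathcal G,\ |x-c(s_1,N)|<w\big]\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the curve of type $p$ and $H$ the other one. All constants below, and the threshold for $w$, depend only on the objects fixed in Section \ref{sec:wealth}. By (a) and monotonicity, $G^i(y)$ and $H^i(y)$ are within constant factors of $M_0^i(x)$ whenever $|x-y|\le1$. Set
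$$\sigma=w^{3/4},\quad r=w^{2/3},\quad\varrho=w^{0.48},\quad L=2\log\Lambda,\quad\eta=\Lambda^{-2},\quad\alpha=\Lambda^{-10},\quad I=[-4L\sigma,4L\sigma].$$
Let $\vartheta(s)=e^{-1/s}1_{\{s>0\}}$ and
$$\chi(y)=\frac{\vartheta(1-|y|)}{\vartheta(1-|y|)+\vartheta(|y|-1/2)} .$$
This cutoff is non-increasing in $|y|$, equals $1$ for $|y|\le1/2$, vanishes for $|y|\ge1$, and satisfies $1-\chi(y)\ge\vartheta(|y|-1/2)$.

\medskip\noindent
\emph{Step 1: Smoothing.} Let $m$ be the probability density proportional to $\chi(x/r)/\cosh(x/\sigma)$, and put
$$F=(1-\alpha)\,G*m+\alpha\,H*m .$$
Since $r/\sigma=w^{-1/12}$, one has $|\partial^jm|\le Cm+w^21_{[-r,r]}$ for $j\le4$. The components of $G$ and $H$ are monotone and satisfy (c). Hence
\begin{equation}\label{Fb}
|\partial F^i|\le CF^i,\qquad|\partial^{j+1}F^i|\le C|\partial F^i|,\qquad|\partial^jn_F^i|\le C/F^i\qquad(0\le j\le4).
\end{equation}
On $I$ one has $m\ge\Lambda^{-8}/(C\sigma)$. By (a), $|G^i(w)-G^i(-w)|\ge1/C$. So on $I$, $|(G^i)'*m|\ge\Lambda^{-8}/(C\sigma)$, while $|(H^i)'*m|\le C/\sigma$. Condition (b) describes a convex cone, and $4L\sigma+r\le w^{5/8}$. It follows that
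\begin{equation}\label{cone}
|\slo(F')-5p|\le1+\gamma+O(\Lambda^{-2})\qquad\mbox{on }I .
\end{equation}
The vector $\Delta=H(w)-H(-w)$ has length of order one and lies in the cone of the other type. So the angle between $F'$ and $\Delta$ is bounded away from zero on $I$, which gives $|n_F\cdot\Delta|\ge1/C$ on $I$.

\medskip\noindent
\emph{Step 2: Deconvolution.} We would like to deform $F$ by
$$f(x)=-x\,\chi\big(x/(2L\sigma)\big),$$
since $\id+f$ collapses $[-L\sigma,L\sigma]$ to a point. Note that $\|f\|_4\le CL\sigma$ and $-\chi(x/(2L\sigma))\le f'(x)\le C$. For $\psi$ supported in $I$, write
$$n_F\cdot(H'*\psi)=(n_F\cdot\Delta)\psi+\mathcal R\psi+\mathcal S\psi,$$
where
$$\mathcal R\psi(x)=n_F(x)\cdot\int_{|y|\le w}H'(y)\big(\psi(x-y)-\psi(x)\big)dy,\qquad
\mathcal S\psi(x)=n_F(x)\cdot\int_{|y|>w}H'(y)\psi(x-y)\,dy .$$
One has $w/\sigma=w^{1/4}$, and $I$ is shorter than $w^{2/3}$. So \eqref{Fb} and (d) give the following bounds on all of $\R$:
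$$\|\mathcal R\psi\|_j\le Cw^{1/4}\|\psi\|_{j+1}\quad(j\le3),\qquad\|\mathcal S\psi\|_j\le C\Lambda^{-1/2}\|\psi\|_j\quad(j\le4).$$
Let $\chi_I(x)=\chi(x/(4L\sigma))$. For $h\in C^\infty_c$, the contraction principle yields a unique solution $\psi=\mathcal Qh$, supported in $I$, of
$$\psi=\chi_I\,\frac{h-\mathcal S\psi}{n_F\cdot\Delta},$$
and $\|\mathcal Qh\|_j\le C\|h\|_j$ for $j\le4$. The solution is smooth, because convolution with the piecewise smooth function $H'1_{\{|y|>w\}}$ gains a derivative. By construction,
$$n_F\cdot(H'*\mathcal Qh)=\chi_Ih+(1-\chi_I)\mathcal{SQ}h+\mathcal{RQ}h .$$
Now take $\psi=\mathcal Qf-\mathcal{QRQ}f$. Then $\|\psi\|_3\le CL\sigma$. Since $\chi_If=f$,
\begin{equation}\label{solve}
n_F\cdot(H'*\psi)=f+e_1+e_2,\qquad e_1=(1-\chi_I)(\mathcal S\psi+\mathcal{RQ}f),\qquad e_2=-\mathcal{RQRQ}f .
\end{equation}
Here $e_1$ vanishes for $|x|\le2L\sigma$, $\|e_1\|_1\le CL\sigma\Lambda^{-1/2}$, and $\|e_2\|_1\le CL\sigma w^{1/2}$.

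\medskip\noindent
\emph{Step 3: Compression.} We apply Proposition \ref{round} to $G_1=G$ and $G_2=H$ with
$$m_1=(1-\alpha)m,\qquad k_1=0,\qquad m_2=\alpha m,\qquad k_2=(1-\varrho)\psi'/\eta .$$
For $j\le3$ one has $|\partial^j\psi|\le CL\Lambda^8\sigma^2m$. So $|k_2|\le m_2$. Since $P=(1-\varrho)H'*\psi/\eta$ and $|\partial F^i|\ge\alpha\sigma|(H^i)'*m|$, condition \eqref{hyp} holds with a constant $K$ and $\varepsilon=CL\Lambda^{20}\sigma$. Hence $\tilde\varepsilon\le w^{1/2}$. Moreover, $u=(1-\varrho)(f+e_1+e_2)$, and
$$1+(1-\varrho)f'(x)\ge\max\{\varrho,\,1-\chi(x/(2L\sigma))\}.$$
As $Lw^{1/2}=o(\varrho)$ and $L\Lambda^{-1/2}\to0$, the bounds following \eqref{solve} give $\inf(1+u')>\tilde\varepsilon$. We obtain a plan $\tilde E_p$ with curve $\tilde G$, and a diffeomorphism $\Phi$ satisfying \eqref{concl} and
\begin{gather}
\tfrac12\max\{\varrho,\,1-\chi(x/(2L\sigma))\}\le\Phi'(x)\le C,\qquad|\Phi(x)-x|\le CL\sigma,\label{Phi1}\\
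|\Phi(x)|\le2\varrho L\sigma<w^{6/5}\ \mbox{ for }|x|\le L\sigma,\qquad|\Phi(x)|>\sigma\ \mbox{ for }|x|\ge2L\sigma .\label{Phi2}
\end{gather}
The bounds on $\tilde E_p$ and $c$ hold because $r+3\eta\le\delta$. By Proposition \ref{round}(ii), the two probabilities in \eqref{prob} are at most $\alpha+\varepsilon$ and $Cw/\sigma$, and so at most $\delta$.

\medskip\noindent
\emph{Step 4: Sharpness.} We check (a)--(d) for $\tilde G$, with $\tilde w=w^{6/5}$ in place of $w$.

(a) Let $\Phi(x)\ge\tilde w$; the other sign is symmetric. By \eqref{Phi2}, $x>L\sigma$. So $\{y:x-y<w\}$ has $m$-measure $O(e^{-L})=O(\Lambda^{-2})$. For the other $y\in[-r,r]$, condition (a) and \eqref{Phi1} give $|\log G^i(x-y)-\log\bar F_p^i(\Phi(x))|\le\gamma+O(r)$. Hence $|\log F^i(x)-\log\bar F^i_p(\Phi(x))|\le\gamma+O(\Lambda^{-2})$, and \eqref{concl} yields the claim.

(b) If $|\Phi(x)|\le\tilde w^{5/8}=\sigma$, then $x\in I$ by \eqref{Phi2}. Now use \eqref{cone} and \eqref{concl}.

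(c) The curve $F$ inherits $|(\log F^i)'|\ge w$ from $G$ and $H$. So $|(\log\tilde G^i)'|\ge w/C\ge\tilde w$.

(d) Consider an interval of length $\tilde w^{2/3}=w^{4/5}$ that does not meet $(-\tilde w,\tilde w)$. Its preimage under $\Phi$ does not meet $[-L\sigma,L\sigma]$. For $|x|\ge L\sigma(1+200/\Lambda)$, \eqref{Phi1} gives $\Phi'(x)\ge\frac12\vartheta(100/\Lambda)=\frac12w^{0.01}$. So the preimage has length at most $200L\sigma/\Lambda+2w^{0.79}$. By \eqref{concl} and \eqref{Fb}, $|(\log\tilde G^i\circ\Phi)'|\le C/\sigma$. Hence the variation of $\log\tilde G^i$ on the interval is $O(L/\Lambda)$, which is less than $(6\Lambda/5)^{-1/2}$.
\end{proof}

\section{An economy without equilibrium}\label{sec:proof}

Set $w_k=w_0^{(6/5)^k}$ and $\delta_k=(\log(1/w_k))^{-1/2}$. Choose $w_0$ so small that Corollary \ref{start} and Proposition \ref{iter} apply and $\sum_k\delta_k\le\gamma_0/2$. Iterating Proposition \ref{iter} for both types gives uniformly bounded plans of length $n_0+2k$, where we can assume $n_0\ge1$. From now on, $E_k$ denotes the $k$-th plan of type $1$, and $G_k$ its curve, which is $(w_k,\gamma_0)$-sharp. Let $\mathcal G_k$ and $c_k$ be the set and function that relate $E_{k+1}$ to $E_k$.

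Let $\tau=T/2$, and choose dates $T>t_0>t_0'>t_1>t_1'>\dots$ decreasing to $\tau$. Run $E_0$ on $[t_0,T]$. Run $E_{k+1}$ on $[t_{k+1},T]$ by placing $[t_{k+1},t_k']$ and $[t_k',t_k]$ in front of the intervals used for $E_k$. Let $N_k\in\R^2$ consist of the normalized increments of $B$ and $W$ over these two intervals. By \eqref{prob}, the events
$$\Omega_k=\{N_j\in\mathcal G_j\mbox{ for all }j\ge k\}\in\cF_{t_k}$$
increase to an event of probability one. On $\Omega_k$ define $C_k=\sum_{j\ge k}c_j(N_j)$, and let $E_\infty$ be the outcome of running $E_k$ plus $(-C_k,C_k)$. By Proposition \ref{iter}, these definitions are consistent. So $E_\infty$ is a bounded random vector.

Let $\ell_*$ be the midpoint of the jump of $\frac12\log(\bar F_1^2/\bar F_1^1)$ at $0$. Choose $e\in\R^2$ with $\ell_{M_e}(0)=\ell_*$. With $\Gamma=\{B_\tau>0\}$, the endowments are
\begin{equation}\label{endow}
E=1_\Gamma E_\infty+1_{\Gamma^c}\,e .
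\end{equation}

\begin{lemma}\label{gap}
Assume that the endowments \eqref{endow} admit an equilibrium, and set $\ell_t=\frac12\log(Z_t^2/Z_t^1)$. Then a.s.\ on $\Gamma$,
$$|\ell_\tau-\ell_*|\ge\gamma_0\qquad\mbox{and}\qquad(\ell_\tau-\ell_*)X_\tau\ge0 .$$
On $\Gamma\cap\{X_\tau=0\}$, the vector $Z_\tau$ lies in a deterministic compact subset of $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{run} to $E_k$ and $E_{k+1}$. On $\Gamma\cap\Omega_k$ it gives $Z_{t_k}=G_k(\xi_k)$, where
$$\xi_k=X_{t_k}-C_k=(X_{t_k'}-C_{k+1})-c_k(N_k).$$
The term in parentheses and the first component of $N_k$ are $\cF_{t_k'}$-measurable, and the second component is independent of $\cF_{t_k'}$. So \eqref{prob} yields $\PP[\Gamma\cap\Omega_k\cap\{|\xi_k|<w_k\}]\le\delta_k$. By the Borel--Cantelli lemma, a.s.\ on $\Gamma$ one has $|\xi_k|\ge w_k$ for all large $k$. For these $k$, condition (a) gives
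$$|\log Z^i_{t_k}-\log\bar F_1^i(\xi_k)|\le\gamma_0 .$$
By the choice of $\gamma_0$ and $\ell_*$, the difference $\ell_{t_k}-\ell_*$ then has the sign of $\xi_k$ and absolute value at least $\gamma_0$. The lemma follows because $Z_{t_k}\to Z_\tau$ and $\xi_k\to X_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that the endowments \eqref{endow} admit an equilibrium. Consider the martingales
$$Y=e^{-\ell_*}Z^2-e^{\ell_*}Z^1,\qquad\Sigma=e^{-\ell_*}Z^2+e^{\ell_*}Z^1 .$$
On $\Gamma^c$, Corollary \ref{run} for a constant plan gives $Z_\tau=M_e(X_\tau)$. So there $Y_\tau$ has the sign of $X_\tau$ and vanishes exactly when $X_\tau$ does. On $\Gamma$, Lemma \ref{gap} gives $Y_\tau\ne0$ and $X_\tau Y_\tau\ge0$. But $X_0=0$, so $\E[X_\tau Y_\tau]=0$ by Lemma \ref{foc}. It follows that $X_\tau=0$ a.s. Therefore
\begin{equation}\label{contra}
\{Y_\tau=0\}=\{B_\tau\le0\}\quad\mbox{a.s.},
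\end{equation}
and $\Sigma_\tau$ is bounded above and away from zero. The same bounds hold for the martingale $\Sigma$ on $[0,\tau]$.

By Lemma \ref{foc}, there are predictable processes $\nu$ and $\mu$ with
$$d\Sigma=\Sigma(-\lambda\,dB+\nu\,dW),\qquad dY=-\lambda Y\,dB+\mu\Sigma\,dW .$$
It\^o's formula shows that the bounded process $V=Y/\Sigma$ satisfies
$$dV=(\mu-V\nu)(dW-\nu\,dt).$$
The bounds on $\Sigma$ imply that $\int\nu\,dW$ is a BMO martingale on $[0,\tau]$. The stochastic exponential of a continuous BMO martingale is a uniformly integrable martingale (Kazamaki, 1994, Theorem 2.3). So there is an equivalent measure $\PP'$ under which $B$ and $W-\int\nu\,dt$ are independent Brownian motions on $[0,\tau]$.

Under $\PP'$, the process $V$ is a bounded martingale orthogonal to $B$. The martingale $\Pi_t=\PP'[B_\tau\le0|\cF_t]$ is a stochastic integral with respect to $B$, and it is strictly positive for $t<\tau$. So $V^2\Pi$ is a bounded non-negative $\PP'$-submartingale. By \eqref{contra} it vanishes at $\tau$. Hence $V_t=0$ for $t<\tau$, and by continuity $Y_\tau=0$ a.s. This contradicts \eqref{contra}.
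\end{proof}

\end{document}
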